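# Convergence and Efficiency of Online Parameter Estimation in Continuously Monitored Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we analyze the recursive maximum likelihood (ML) estimator that Clausen, Rouchon and Wisniewski proposed for quantum trajectories and supported by simulations. For a diffusive stochastic master equation in any finite dimension, we assume that detection is inefficient and that the averaged dynamics relax to a full-rank state. We prove that the true state, a mismatched filter and its sensitivity are then jointly ergodic, with finite moments of every order. If the Fisher information is nonsingular, the estimator converges locally, its running average attains the Cramér–Rao bound, and a suitable constant learning rate tracks drifting parameters at the minimax rate. For identifiable models, one additional filter makes the convergence global. We treat both discrete and continuous time, and verify the model assumptions for a two-level system with four unknown parameters.

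## I. Introduction

Calibrating a quantum device while it operates means inferring its parameters from a single, growing measurement record. Under continuous measurement, the law of this record is determined by a stochastic master equation (SME) [2], [3].

Bayesian methods for this problem propagate one quantum filter per candidate parameter [4], [5], and their convergence has been established for finite parameter sets [6]. For continuous parameters, consistency is known under quantum nondemolition measurements [7], [8]. Consistency and asymptotic normality of a contrast estimator have also been shown when many independent records are available [9].

A cheaper method was proposed by Clausen, Rouchon and Wisniewski [1], who propagate one filter together with its parameter sensitivity and ascend the log-likelihood as the data arrive. They leave open the convergence of the method, the ergodicity of the sensitivity, and the dependence of the error on the learning rate. They also suggest that the purification condition of [10], which forces perfect detection, is too restrictive.

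The filter itself has since been studied under imperfect detection. Stability and uniqueness of the invariant measure are proved in discrete time in [11], under irreducibility and contractivity. Exponential contraction along individual trajectories is obtained in [12] for irreducible dynamics. These results concern the correctly specified filter, whereas the estimator needs moment bounds on the derivatives of a misspecified one.

In classical systems theory, recursive ML estimation is well understood for hidden Markov models with positive transition probabilities [13], [14]. For diffusions, Surace and Pfister [15] prove convergence to stationary points, assuming ergodicity and moment conditions on the tangent filter.

In this work, we derive such properties from the SME itself. The main step shows that undetected emission makes the conditional propagator strictly positive, with inverse moments of all orders. We then answer the three questions of [1] for inefficient detection, and add asymptotic efficiency, a matching lower bound for tracking, and global convergence. To our knowledge, these are the first such guarantees for recursive ML estimation from one record of a general irreducible SME.

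Several of our tools are classical: Birkhoff contraction for filters [16], the Poisson-equation method [17], iterate averaging [18] (used for hidden Markov models in [13]), and Norris' lemma [19].

Section II develops the theory in discrete time under a positivity assumption. Section III proves this assumption for the diffusive SME and transfers the results to the continuous-time algorithm. Section IV treats the two-level system of [1], and Section V discusses what remains open.

## II. Discrete-Time Formulation

Let $\mathbb S$ be the set of density operators on $\mathbb C^n$, and let $\Theta\subset\mathbb R^p$ be compact and convex with nonempty interior. We write $|\cdot|$ for the Euclidean norm of a vector, the trace norm of an operator, and the induced norm of a map. We write $\|\cdot\|_q$ for the $L^q$ norm, where $q\ge2$ is arbitrary. The constants $C$ and $r\in(0,1)$ may change from line to line and may depend on $q$. They do not depend on time, the initial states, the true parameters or the size of the learning rate.

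The outcomes $y_k$ take values in a space with a reference probability measure $\mu$. The partial Kraus maps $\mathcal K_{y,\theta}$ are such that $\mathcal E_\theta\triangleq\int\mathcal K_{y,\theta}\,\mu(dy)$ preserves the trace. With $\mathcal F_k=\sigma(y_0,\dots,y_{k-1})$, the system obeys

$$
\mathbb P(y_k\in dy\mid\mathcal F_k)=\operatorname{Tr}\mathcal K_{y,\theta_k^*}(\rho_k)\,\mu(dy),\qquad \rho_{k+1}=f_k(\rho_k,\theta_k^*), \tag{1}
$$

where $f_k(\sigma,\theta)\triangleq\mathcal K_{y_k,\theta}(\sigma)/\operatorname{Tr}\mathcal K_{y_k,\theta}(\sigma)$. The true parameters $\theta_k^*\in\Theta$ are deterministic and satisfy $|\theta^*_{k+1}-\theta^*_k|\le v\le1$. When $v=0$ we write $\theta^*$.

**Assumption 1.** The map $\theta\mapsto\mathcal K_{y,\theta}$ is $C^3$. There is a function $b\ge1$, with all moments finite under $\mu$, such that for all $\theta\in\Theta$, $\rho\in\mathbb S$ and $|\alpha|\le3$,

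$$
\mathcal K_{y,\theta}(\rho)\ge b(y)^{-1}I,\qquad|\partial_\theta^\alpha\mathcal K_{y,\theta}|\le b(y). \tag{2}
$$

Assumption 1 is in force throughout this section.

### A. Ergodicity of the Filter and Its Sensitivity

Let $\rho_{j,k}(\sigma,\theta)$ be the filter at time $k$, started from $\sigma$ at time $j$ and run with a fixed parameter $\theta$. Its log-likelihood increment is $\varphi_{j,k}(\sigma,\theta)\triangleq\log\operatorname{Tr}\mathcal K_{y_k,\theta}(\rho_{j,k})$. For $x=(\sigma,\xi)$, where $\xi$ is a $p$-tuple of traceless Hermitian operators, define

$$
X_{j,k}(x,\theta)\triangleq\big(\rho_{j,k},\ \partial_\sigma\rho_{j,k}\,\xi+\partial_\theta\rho_{j,k}\big),\qquad S_{j,k}(x,\theta)\triangleq\partial_\sigma\varphi_{j,k}\,\xi+\partial_\theta\varphi_{j,k}. \tag{3}
$$

Thus $X_{j,k}$ propagates the filter and its sensitivity, and $S_{j,k}$ is the resulting gradient increment.

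**Lemma 1.** *Let $g$ be $\rho_{j,k}$ or $\varphi_{j,k}$, and let $i+|\alpha|\le3$. Then $\|\sup_{\sigma,\theta}|\partial_\sigma^i\partial_\theta^\alpha g|\|_q$ is at most $C$ if $i=0$, and at most $Cr^{k-j}$ if $i\ge1$. The same bounds hold conditionally on $\mathcal F_j$.*

*Proof.* For $\sigma>0$ and Hermitian $Y$, let $\operatorname{osc}_\sigma(Y)$ be the least value of $\beta_+-\beta_-$ such that $\beta_-\sigma\le Y\le\beta_+\sigma$. If $Y$ is traceless, then $\beta_-\le0\le\beta_+$, so $|Y|\le\operatorname{osc}_\sigma(Y)$.

Consider one step, with map $\mathcal K$ and bound $b$, and put $\sigma'=f(\sigma)$ and $Y'=\partial_\sigma f\,Y$. Since $Y'$ is $\mathcal K(Y)/\operatorname{Tr}\mathcal K(\sigma)$ minus a multiple of $\sigma'$, we have $\operatorname{osc}_{\sigma'}(Y')=\operatorname{osc}_{\mathcal K(\sigma)}(\mathcal K(Y))$. By (2), this is at most $2b^2|Y|$ for every $\sigma\in\mathbb S$.

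Also by (2), $\mathcal K(Z)\ge b^{-2}\operatorname{Tr}(Z)\mathcal K(\sigma)$ for $Z\ge0$. Apply this to $Y-\beta_-\sigma$ and $\beta_+\sigma-Y$, whose traces add up to $\beta_+-\beta_-$. We obtain $\operatorname{osc}_{\sigma'}(Y')\le(1-b^{-2})\operatorname{osc}_\sigma(Y)$.

Write $b_k=b(y_k)$. Along any filter trajectory, even one with a varying parameter, the Jacobians $A_k=\partial_\sigma f_k$ therefore satisfy

$$
|A_{k-1}\cdots A_j|\le w_{j,k}\triangleq2b_j^2\prod_{j<i<k}(1-b_i^{-2}),\qquad w_{k,k}\triangleq1. \tag{4}
$$

By (1) and (2), $\mathbb E[b_i^q\mid\mathcal F_i]\le\int b^{q+1}d\mu$. By Jensen's inequality,

$$
\mathbb E[(1-b_i^{-2})^q\mid\mathcal F_i]\le1-1/\mathbb E[b_i^2\mid\mathcal F_i]\le1-1/\textstyle\int b^3d\mu .
$$

Successive conditioning gives $\|w_{j,k}\|_q\le Cr^{k-j}$.

We now use induction on the order of $\partial=\partial_\sigma^i\partial_\theta^\alpha$. The chain rule gives $\partial\rho_{j,l+1}=A_l\,\partial\rho_{j,l}+R_l$. Here $R_l$ is a finite sum of derivatives of $f_l$, each bounded by a polynomial in $b_l$, applied to lower-order derivatives of $\rho_{j,l}$. If $i\ge1$, every term of $R_l$ contains a $\sigma$-derivative of $\rho_{j,l}$. Hölder's inequality thus bounds $\|\sup|R_l|\|_q$ by $C$ if $i=0$, and by $Cr^{l-j}$ if $i\ge1$. Since

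$$
|\partial\rho_{j,k}|\le w_{j,k}|\partial\rho_{j,j}|+\sum_{j\le l<k}w_{l+1,k}|R_l|,
$$

the claim follows for $\rho_{j,k}$. One more use of the chain rule gives it for $\varphi_{j,k}$. All the estimates hold conditionally on $\mathcal F_j$. ∎

In particular, there are random variables $\Lambda_{j,k}$ with $\|\Lambda_{j,k}\|_q\le Cr^{k-j}$ such that, for $g=X_{j,k}$ or $g=S_{j,k}$,

$$
|g(x,\theta)-g(x',\theta)|\le\Lambda_{j,k}(1+|\xi|)\,|x-x'|. \tag{5}
$$

**Lemma 2.** *Let $u_k(\theta)=\partial_\theta^\alpha\varphi_{0,k}(\tilde\rho_0,\theta)$ with $|\alpha|\le2$. There is a function $\bar\ell(\theta;\theta^*)$, independent of the initial states, whose Hessian in $\theta$ is Lipschitz uniformly in $\theta^*$, such that for $i\le k$*

$$
\Big\|\sup_\theta\big|\mathbb E[u_k(\theta)\mid\mathcal F_i]-\mathbb Eu_k(\theta)\big|\Big\|_q\le Cr^{k-i}, \tag{6}
$$

$$
\sup_\theta\big|\mathbb Eu_k(\theta)-\partial^\alpha_\theta\bar\ell(\theta;\theta_k^*)\big|\le C(r^k+v^{1/3}). \tag{7}
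$$

*Proof.* We use three facts.

(a) By Lemma 1 and the chain rule, $u_k$ differs from $\partial_\theta^\alpha\varphi_{k-m,k}(I/n,\theta)$ by at most $Cr^m$ in $L^q$, uniformly in $\theta$. The latter function depends only on $y_{k-m},\dots,y_k$.

(b) The law of these outcomes is linear in the mean of $\rho_{k-m}$, and its variation in total variation distance is at most the trace-norm variation of that mean. The mean evolves under the channels $\mathcal E_\theta$. These satisfy $\mathcal E_\theta(\rho)\ge(\int b^{-1}d\mu)I$, so they contract traceless operators by a fixed factor smaller than one.

(c) If two laws are at total variation distance $\epsilon$, then $|\mathbb Eg-\mathbb E'g|\le C\epsilon^{1/2}(\mathbb E|g|^2+\mathbb E'|g|^2)^{1/2}$ by the Cauchy–Schwarz inequality.

Taking $m=\lfloor(k-i)/2\rfloor$ gives (6).

Next, compare $\mathbb Eu_k$ with $\mathbb E'u_{k'}$, where $k'\ge k$ and the second experiment has the constant true parameter $\theta_k^*$ and arbitrary initial states. Let $1\le m\le k/2$. Changing the true parameter by $\epsilon$ at one step changes the law by at most $C\epsilon$. Making this change over the last $2m+1$ steps and using (b), we find that the laws of the last $m+1$ outcomes differ by at most $C(r^m+m^2v)$. Hence

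$$
|\mathbb Eu_k-\mathbb E'u_{k'}|\le C(r^m+m\sqrt v).
$$

For $v=0$, this shows that $\mathbb E\varphi_{0,k}$ converges in $C^2(\Theta)$, and we call the limit $\bar\ell$. Its Hessian is Lipschitz because the third derivatives are bounded by Lemma 1. For $v>0$, take $m$ to be the smaller of $\lfloor k/2\rfloor$ and a large multiple of $1+\log(1/v)$. ∎

**Theorem 1.** *Let $v=0$, and run the filter with any fixed $\theta\in\Theta$. The Markov chain $(\rho_k,\tilde\rho_k,\xi_k)$ of true state, filter and sensitivity has a unique invariant probability measure. This measure has finite moments of all orders. From every initial condition, the law of the chain converges to it geometrically in the Wasserstein distance $W_1$.*

*Proof.* Lemma 1 gives $\|\xi_k\|_q\le C(1+|\xi_0|)$. By (5) and Lemma 1, restarting the triple from $(I/n,I/n,0)$ at time $k-m$ changes its value at time $k$ by at most $C(1+|\xi_0|)r^m$ in $L^q$. The restarted triple is a fixed function of the last $m$ outcomes and has bounded moments.

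Apply (b) and (c) with $m=\lfloor k/2\rfloor$ to a 1-Lipschitz function of the triple. For any two initial conditions and $k'\ge k$, the laws at times $k$ and $k'$ are then within $C(1+|\xi_0|+|\xi_0'|)r^k$ in $W_1$. So the laws converge to a common limit, which has all moments by Fatou's lemma. The chain is Feller by dominated convergence, so the limit is invariant. It is the only invariant measure because it attracts every initial condition. ∎

Let $v=0$, and let $S_k^*\triangleq\nabla_\theta\varphi_{0,k}(\rho_0,\theta^*)$ be the exact score increment. The function $\exp\varphi_{0,k}(\rho_0,\theta)$ is a probability density in $y_k$ for every $\theta$, and at $\theta^*$ it is the true conditional density. Differentiating its normalization gives

$$
\mathbb E[S_k^*\mid\mathcal F_k]=0,\qquad\mathbb E[S_k^*S_k^{*\top}\mid\mathcal F_k]=-\mathbb E[\nabla^2_\theta\varphi_{0,k}(\rho_0,\theta^*)\mid\mathcal F_k]. \tag{8}
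$$

Hence $\nabla\bar\ell(\theta^*;\theta^*)=0$, and the Fisher information of $N$ outcomes is $NF+O(1)$, where

$$
F=F(\theta^*)\triangleq-\nabla^2\bar\ell(\theta^*;\theta^*).
$$

As a uniform limit of continuous functions, $F$ is continuous in $\theta^*$. By (6), the averages of the conditional covariances in (8) converge to $F$ in $L^2$. Since all moments are bounded, the martingale central limit theorem gives $N^{-1/2}\sum_{k<N}S_k^*\Rightarrow\mathcal N(0,F)$.

Let $\mathbb P_\theta$ denote the law of the record when the system starts in the fixed state of $\mathcal E_\theta$. By (b), this law is stationary and mixing.

**Lemma 3.** *(i) $\bar\ell(\theta;\theta^*)\le\bar\ell(\theta^*;\theta^*)$, with equality only if $\mathbb P_\theta=\mathbb P_{\theta^*}$. (ii) Suppose $u^\top Fu=0$. If $g$ depends on finitely many outcomes and has all moments under $\mu$, then the derivative of $\int g\,d\mathbb P_\theta$ at $\theta^*$ in the direction $u$ is zero.*

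*Proof.* By (7), the relative entropy of $\mathbb P_{\theta^*}$ with respect to $\mathbb P_\theta$ over $N$ outcomes is $N[\bar\ell(\theta^*;\theta^*)-\bar\ell(\theta;\theta^*)]+O(1)$. So the bracket is nonnegative. If it vanishes, the relative entropy is bounded and $\mathbb P_{\theta^*}\ll\mathbb P_\theta$. Two stationary ergodic laws related in this way are equal.

For (ii), fix $\rho_0$ and let $\bar g_N$ be the average of $N$ shifts of $g$. Its variance is $O(1/N)$ by (b), while the Fisher information in the direction $u$ is $O(1)$. The Cramér–Rao inequality gives $\partial_u\mathbb E_\theta\bar g_N\to0$ at $\theta^*$. By the contraction in (b), $\mathcal E_\theta^k(\rho_0)$ converges together with its $\theta$-derivative. So this limit is the derivative of the stationary mean. ∎

### B. Online Gradient Ascent

Put $x_k=(\tilde\rho_k,\xi_k)$ with $\xi_0=0$. The algorithm of [1], supplemented by a projection, reads

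$$
x_{k+1}=X_{k,k+1}(x_k,\tilde\theta_k),\qquad s_k=S_{k,k}(x_k,\tilde\theta_k), \tag{9a}
$$

$$
\tilde\theta_{k+1}=\Pi_{k+1}(\tilde\theta_k+\gamma_ks_k). \tag{9b}
$$

Here $\Pi_k$ is the projection onto a deterministic closed convex set $B_k\subset\Theta$, and $\tilde\theta_0\in B_0$. Consecutive sets are within Hausdorff distance $v$. In an implementation the set is fixed. Moving sets serve only to analyze the unprojected algorithm.

We consider two choices of learning rate:

- a *constant* rate $\gamma_k=\gamma$, with $v\le\gamma$;
- a *decreasing* rate $\gamma_k=(k+k_0)^{-a}$, with $\tfrac12<a<1$ and $v=0$.

All statements below hold for $\gamma_0$ smaller than a threshold. The threshold and the constants may depend on the model, on $q$ and $a$, and on $\lambda$ and $\delta$ in Assumption 2 below.

To prepare for continuous time, we allow errors in (9a). We call an adapted recursion *admissible* if it obeys (9b) and

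$$
\|\xi_k\|_q\le C,\qquad\|x_{k+1}-X_{k,k+1}(x_k,\tilde\theta_k)\|_q+\|s_k-S_{k,k}(x_k,\tilde\theta_k)\|_q\le C\gamma_k. \tag{10}
$$

Algorithm (9) is admissible, because (4) gives $|\xi_k|\le C\sum_{j<k}w_{j+1,k}b_j^2$. Every admissible recursion satisfies $\|s_k\|_q\le C$ and $\|\tilde\theta_{k+1}-\tilde\theta_k\|_q\le C\gamma_k$. The rest of this section applies to any admissible recursion, and $e_k\triangleq\tilde\theta_k-\theta_k^*$ denotes its error.

**Lemma 4.** *We have*

$$
s_k=\nabla\bar\ell(\tilde\theta_k;\theta_k^*)+\zeta_k+h_k-h_{k+1}+\varepsilon_k, \tag{11}
$$

*where $\zeta_k$ is a martingale difference, $\|\zeta_k\|_q+\|h_k\|_q\le C$ and $\|\varepsilon_k\|_q\le C(\gamma_k+v^{1/3}+r^k)$. If $v=0$, then also $\|\zeta_k-S_k^*\|_q\le C(\|e_k\|_{2q}+r^k)$.*

*Proof.* Let $S_k(\theta)=S_{0,k}(x_0,\theta)$ be the offline gradient increment. For every $\theta$,

$$
S_{k,k}(x_k,\theta)-S_k(\theta)=\sum_{j<k}\big[S_{j+1,k}(x_{j+1},\theta)-S_{j+1,k}(X_{j,j+1}(x_j,\theta),\theta)\big].
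$$

Set $\theta=\tilde\theta_k$. By (10), Lemma 1 and the bound $\gamma_j\le(1+k-j)\gamma_k$,

$$
\|x_{j+1}-X_{j,j+1}(x_j,\tilde\theta_k)\|_q\le C(1+k-j)^2\gamma_k .
$$

Then (5), (10) and Hölder's inequality give $\|s_k-S_k(\tilde\theta_k)\|_q\le C\gamma_k$.

Define

$$
H_k(\theta)=\sum_{j\ge k}\big(\mathbb E[S_j(\theta)\mid\mathcal F_k]-\mathbb ES_j(\theta)\big),\qquad Z_k=S_k-\mathbb ES_k+H_{k+1}-H_k .
$$

By (6), the $C^1(\Theta)$ norms of $H_k$ and $Z_k$ are bounded in $L^q$. By construction, $\mathbb E[Z_k(\theta)\mid\mathcal F_k]=0$. With $\zeta_k=Z_k(\tilde\theta_k)$ and $h_k=H_k(\tilde\theta_k)$, identity (11) holds for

$$
\varepsilon_k=[s_k-S_k(\tilde\theta_k)]+[(\mathbb ES_k)(\tilde\theta_k)-\nabla\bar\ell(\tilde\theta_k;\theta_k^*)]+[H_{k+1}(\tilde\theta_{k+1})-H_{k+1}(\tilde\theta_k)].
$$

The second bracket is bounded by (7), and the other two are $O(\gamma_k)$ in $L^q$.

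If $v=0$, Lemma 1 gives $\|S_j(\theta^*)-S_j^*\|_q\le Cr^j$. Then (8) gives $\|H_k(\theta^*)\|_q\le Cr^k$, so $\|Z_k(\theta^*)-S_k^*\|_q\le Cr^k$. The Lipschitz bound on $Z_k$ completes the proof. ∎

Our first convergence result requires no identifiability.

**Theorem 2.** *Let the rate be decreasing and $B_k=\Theta$. Almost surely on the event that the projection acts only finitely often, $\bar\ell(\tilde\theta_k;\theta^*)$ converges and $\nabla\bar\ell(\tilde\theta_k;\theta^*)\to0$.*

*Proof.* Put $g_k=\nabla\bar\ell(\tilde\theta_k;\theta^*)$. The series $\sum\gamma_k(s_k-g_k)$ and $\sum\gamma_k\langle g_k,s_k-g_k\rangle$ converge almost surely. Indeed, in (11) the $\zeta_k$ terms give $L^2$-bounded martingales, and the $\varepsilon_k$ terms are absolutely summable. The $h_k$ terms are absolutely summable after summation by parts, since $\|\gamma_kg_k-\gamma_{k-1}g_{k-1}\|_2\le C\gamma_k^2$.

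After the last projection, the increment of $\bar\ell$ is

$$
\gamma_k|g_k|^2+\gamma_k\langle g_k,s_k-g_k\rangle+O(\gamma_k^2|s_k|^2).
$$

Since $\bar\ell$ is bounded, $\sum\gamma_k|g_k|^2<\infty$ and $\bar\ell$ converges along the iterates.

Suppose that $|g_k|>2\epsilon$ infinitely often. By convergence of the first series and Lipschitz continuity of the gradient, each sufficiently late such $k$ starts a window on which $|g_j|>\epsilon$ and $\sum\gamma_j$ exceeds a fixed positive number. This contradicts $\sum\gamma_k|g_k|^2<\infty$. ∎

**Assumption 2.** There are $\lambda,\delta>0$ such that $B_k$ contains the ball of radius $\delta$ around $\theta_k^*$, and

$$
\langle\theta-\theta_k^*,\nabla\bar\ell(\theta;\theta_k^*)\rangle\le-\lambda|\theta-\theta_k^*|^2\qquad\text{for all }\theta\in B_k. \tag{12}
$$

The Hessian of $\bar\ell$ is Lipschitz. Hence, if $F(\theta_k^*)\ge2\lambda I$, then (12) holds on a ball around $\theta_k^*$ whose radius depends only on $\lambda$ and the model. Conversely, Assumption 2 implies $F(\theta_k^*)\ge\lambda I$.

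**Theorem 3.** *Under Assumption 2, with $t_k=\sum_{j<k}\gamma_j$, the following hold.*

*(i) The error satisfies $\|e_k\|_q\le C\big(e^{-\lambda t_k/4}+\sqrt{\gamma_k}+v/\gamma_k\big)$.*

*(ii) If $|e_0|\le\delta/2$ and $v\le\lambda\delta\gamma_0/4$, the projection acts in the first $N$ steps with probability at most $C\sum_{k<N}\gamma_k^q$.*

*(iii) For a constant rate and $v=0$,*

$$
\limsup_{k\to\infty}\Big|\mathbb E[e_ke_k^\top]-\frac\gamma2I\Big|\le C\gamma^{3/2}.
$$

*(iv) For a decreasing rate, $\tilde\theta_k\to\theta^*$ almost surely. As $N\to\infty$, the average $\bar\theta_N=N^{-1}\sum_{k<N}\tilde\theta_k$ satisfies*

$$
\Big\|\bar\theta_N-\theta^*-\frac1NF^{-1}\sum_{k<N}S_k^*\Big\|_q=O(N^{a/2-1}+N^{-a})=o(N^{-1/2}).
$$

*Consequently, $\sqrt N(\bar\theta_N-\theta^*)\Rightarrow\mathcal N(0,F^{-1})$, and $N\,\mathbb E[(\bar\theta_N-\theta^*)(\bar\theta_N-\theta^*)^\top]\to F^{-1}$.*

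*Proof.* (i) Since $\theta^*_{k+1}\in B_{k+1}$, the projection does not increase the error. Expanding the square and using (11), (12) and Young's inequality, we get

$$
|e_{k+1}|^2\le(1-\lambda\gamma_k)|e_k|^2+\frac{4v^2}{\lambda\gamma_k}+2\gamma_k\langle e_k,\zeta_k+h_k-h_{k+1}\rangle+2\gamma_k\Big(\frac{|\varepsilon_k|^2}\lambda+\gamma_k|s_k|^2\Big).
$$

Fix $N$ and put $\pi_k=\gamma_k\prod_{k<j<N}(1-\lambda\gamma_j)$. For small $\gamma_0$ we have $\gamma_k\le\gamma_Ne^{\lambda(t_N-t_k)/4}$ and $\pi_k\le2\gamma_ke^{-\lambda(t_N-t_k)}$. It follows that

$$
\sum_{k<N}\pi_k\le\frac1\lambda,\qquad\max_k\pi_k+\sum_{k<N}\pi_k\gamma_k\le C\gamma_N,\qquad|\pi_k-\pi_{k-1}|\le C\gamma_k\pi_k .
$$

Summation by parts and the bound $\|e_k-e_{k-1}\|_{2q}\le C\gamma_k$ give $\|\sum\pi_k\langle e_k,h_k-h_{k+1}\rangle\|_q\le C\gamma_N$. Iterating the one-step inequality therefore yields

$$
|e_N|^2\le e^{-\lambda t_N}|e_0|^2+\frac{4v^2}{\lambda^2\gamma_N^2}+2\sum_{k<N}\pi_k\langle e_k,\zeta_k\rangle+R_N, \tag{13}
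$$

where $\|R_N\|_q\le C(\gamma_N+v^{2/3})$.

Put $U_k=\|e_k\|_{2q}^2$ and $\omega_k=e^{-\lambda t_k/2}+\gamma_k+v^2/\gamma_k^2$. The weighted arithmetic–geometric mean inequality gives $v^{2/3}\le\omega_k$. Applying Burkholder's inequality to (13), we obtain

$$
U_N\le C\omega_N+C\Big(\gamma_N\sum_{k<N}\pi_kU_k\Big)^{1/2}.
$$

Since $\omega_k\le\omega_Ne^{\lambda(t_N-t_k)/2}$, we have $\sum\pi_k\omega_k\le C\omega_N$. So if $U_k\le K\omega_k$ for all $k<N$, then $U_N\le C(1+\sqrt K)\omega_N$. This is at most $K\omega_N$ for a large fixed $K$, and (i) follows by induction.

(ii) The first two terms on the right of (13) add up to at most $\delta^2/2$. The other two are $O(\sqrt{\gamma_N})$ in every $L^q$. The projection can act at step $N$ only if $|e_N|+\gamma_N|s_N|+v>\delta$. Markov's inequality with a sufficiently high moment bounds the probability of this event by $C\gamma_N^q$.

(iii) Let $v=0$. The displacement caused by the projection is at most $\gamma_k|s_k|(|e_k|+\gamma_k|s_k|)^2/\delta^2$. Combining this with (i), Lemma 4 and a Taylor expansion of $\nabla\bar\ell$ gives

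$$
e_{k+1}=(I-\gamma_kF)e_k+\gamma_k\big(S_k^*+\zeta_k'+h_k-h_{k+1}+\varepsilon_k'\big). \tag{14}
$$

Here $\zeta_k'=\zeta_k-S_k^*$ is a martingale difference with $\|\zeta'_k\|_q\le C\sqrt{\omega_k}$, and $\|\varepsilon_k'\|_q\le C\omega_k$.

Solve (14) with a constant rate and let $k\to\infty$. The terms $\zeta'$, $h$ and $\varepsilon'$ each contribute $O(\gamma)$ in $L^2$, by orthogonality, summation by parts and the triangle inequality, respectively. By (7) and (8), the contribution of $S^*$ has limiting covariance

$$
\gamma^2\sum_{j\ge0}(I-\gamma F)^{2j}F=\gamma(2I-\gamma F)^{-1}=\frac\gamma2I+O(\gamma^2).
$$

The cross terms are $O(\gamma^{3/2})$.

(iv) Now $\omega_k=O(k^{-a})$. Hence $\sum\mathbb E|e_k|^4<\infty$, and $e_k\to0$ almost surely. Dividing (14) by $\gamma_k$ and summing gives

$$
F\sum_{k<N}e_k-\sum_{k<N}S_k^*=\sum_{k<N}\frac{e_k-e_{k+1}}{\gamma_k}+\sum_{k<N}\zeta_k'+(h_0-h_N)+\sum_{k<N}\varepsilon_k' .
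$$

In $L^q$, the first term on the right is $O(N^{a/2})$ by summation by parts. The second is $O(N^{(1-a)/2})$ by Burkholder's inequality. The last two are $O(1)$ and $O(N^{1-a})$. The limits then follow from (8) and the central limit theorem for $S_k^*$. ∎

Part (iv) shows that plain averaging attains the Cramér–Rao bound of the record, without any second-order update. In part (iii), the leading term is independent of the model. This is the usual cancellation between curvature and noise in likelihood-based recursions (cf. [17]).

With $\gamma=v^{2/3}$, part (i) gives a tracking error of order $v^{1/3}$ after the transient. Le Cam's two-point method shows that this order cannot be improved.

**Proposition 1.** *Fix an interior point $\theta^\circ$ of $\Theta$. There is $c_0>0$ with the following property for all small $v>0$ and all $N\ge v^{-2/3}$. Every $\mathcal F_N$-measurable estimator $\hat\theta$ has $\mathbb E|\hat\theta-\theta_N^*|\ge c_0v^{1/3}$ for some path of speed at most $v$ that stays within $v^{1/3}$ of $\theta^\circ$.*

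*Proof.* Let $m=\lfloor v^{-2/3}\rfloor$. Compare the constant path $\theta^\circ$ with a path that leaves $\theta^\circ$ at time $N-m$ and moves along a line at speed $v$ until time $N$.

On a common record, (4) shows that the two conditional states differ by at most $Cmv$ in $L^2$. The conditional densities $P_k,P_k'$ of $y_k$ are at least $1/b$. Their relative entropy is at most $\int(P_k-P_k')^2/P_k'\,d\mu$, which therefore has mean at most $C(mv)^2$. The total relative entropy is thus at most $Cm^3v^2\le C$.

By [21, Theorem 2.2], a relative entropy $K$ forces one of the two error probabilities of any test to be at least $e^{-K}/4$. Since the endpoints of the two paths are $mv$ apart, the claim follows. ∎

### C. Global Convergence

Gradient ascent may stop at a local maximum. We remove this possibility with a pilot estimate, in the spirit of Le Cam's refinement of a preliminary estimator [22].

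Let $v=0$, and suppose that $\theta^*$ lies in a known compact set $\Theta_0$ in the interior of $\Theta$. Assume that $F>0$ on $\Theta_0$ and that $\theta\mapsto\mathbb P_\theta$ is injective on $\Theta_0$. By compactness, there is $\delta>0$ such that, for every possible $\theta^*\in\Theta_0$, the ball of radius $2\delta$ around it lies in $\Theta$ and satisfies (12) with a common $\lambda$. Run the following two procedures in parallel.

1. *Search.* In round $m$, visit one after another the $O(m^p)$ points of a $1/m$-net of $\Theta_0$. At each point, run a filter from $I/n$ on the next $m$ outcomes and record its log-likelihood. Keep only the best point so far, and call the winner of the round $\hat\theta_m$.
2. *Ascent.* Run (9) with a decreasing rate, projecting onto the ball of radius $\delta$ around a center $\vartheta$, initially any point of $\Theta_0$. If a round ends with $|\hat\theta_m-\vartheta|>\delta/2$, set $\vartheta=\hat\theta_m$. Then restart the recursion from $\vartheta$, together with its learning rate and its average.

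This requires two filters and $p$ sensitivities, whatever the desired accuracy.

**Theorem 4.** *From any initialization, there are almost surely finitely many restarts. The current average $\bar\theta_N$ converges to $\theta^*$ almost surely, and $\sqrt N(\bar\theta_N-\theta^*)\Rightarrow\mathcal N(0,F^{-1})$.*

*Proof.* Apply the decomposition through $H_k$ and $Z_k$ to $\varphi_{0,k}$ at a fixed $\theta$. With Burkholder's inequality and (7), it shows that each recorded log-likelihood, divided by $m$, is within $Cm^{-1/2}$ of $\bar\ell(\theta;\theta^*)$ in $L^q$. The probability that some error in round $m$ exceeds $m^{-1/4}$ is therefore at most $Cm^{p-q/4}$, which is summable for large $q$. The Borel–Cantelli lemma, continuity of $\bar\ell$ and Lemma 3(i) give $\hat\theta_m\to\theta^*$ almost surely.

Once all later $\hat\theta_m$ are within $\delta/4$ of $\theta^*$, at most one more restart occurs. The final center satisfies $|\vartheta-\theta^*|\le\delta/2$, so its ball satisfies Assumption 2 with radius $\delta/2$.

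There are countably many possible pairs $(T,\vartheta)$ of last restart time and final center. For each pair, apply Theorem 3(iv), conditionally on $\mathcal F_T$, to the run that starts at $T$ from $\vartheta$ and is never restarted. By Lemma 1, its exact score increments differ from $S_k^*$ by $O(r^{k-T})$ in $L^q$. Hence, on each of these countably many events, $\bar\theta_N\to\theta^*$ almost surely and

$$
\sqrt N(\bar\theta_N-\theta^*)-N^{-1/2}F^{-1}\sum_{k<N}S_k^*\to0
$$

in probability. These events exhaust the probability space, which proves the theorem. ∎

## III. Continuous-Time Formulation

We now turn to the Itô SME with finitely many channels,

$$
d\rho_t=\mathcal L_\theta(\rho_t)\,dt+\sum_\nu\mathcal V_\nu(\rho_t,\theta)\,dW_\nu,\qquad dy_\nu=c_\nu(\rho_t,\theta)\,dt+dW_\nu. \tag{15}
$$

With $G=-iH-\frac12\sum_\nu L_\nu^\dagger L_\nu$ and $D_\nu=\sqrt{\eta_\nu}L_\nu$, its coefficients are

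$$
\mathcal L_\theta(\rho)=G\rho+\rho G^\dagger+\sum_\nu L_\nu\rho L_\nu^\dagger,\qquad c_\nu=\operatorname{Tr}\big((D_\nu+D_\nu^\dagger)\rho\big),\qquad\mathcal V_\nu=D_\nu\rho+\rho D_\nu^\dagger-c_\nu\rho .
$$

The Hamiltonian $H$, the operators $L_\nu$ and the numbers $\sqrt{\eta_\nu}$ may all depend smoothly on $\theta$. Outside a neighborhood of $\Theta$, we extend them to be bounded with bounded derivatives. Pure decoherence channels correspond to $\eta_\nu=0$.

**Assumption 3.** For every $\theta\in\Theta$, all $\eta_\nu<1$, and $e^{t\mathcal L_\theta}(\rho)$ converges to a positive definite state that does not depend on $\rho\in\mathbb S$.

Choose any unit of time, and let the true parameter be constant on each interval $[k,k+1)$. Let $y_k$ be the path of increments of the record on this interval, and let $\mu$ be Wiener measure. By Girsanov's theorem [3], system (15) has the form (1) with $\mathcal K_{y,\theta}=\Phi_1$, where

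$$
d\Phi_t(\rho)=\mathcal L_\theta(\Phi_t(\rho))\,dt+\sum_\nu\big(D_\nu\Phi_t(\rho)+\Phi_t(\rho)D_\nu^\dagger\big)\,dy_\nu,\qquad\Phi_0=\mathrm{id}. \tag{16}
$$

### A. Positivity of the Propagator

We use Norris' lemma [19], [20, Lemma 2.3.2] in the following form. Let $dY=A\,dt+B\cdot dw$ be a real Itô process on $[0,1]$, where $A$ is itself an Itô process. Suppose that the suprema of $|A|$, $|B|$ and the drift and diffusion coefficients of $A$ have all moments. Then, for every $q$,

$$
\mathbb P\Big(\int_0^1Y^2dt<\epsilon^{20},\ \int_0^1(A^2+|B|^2)\,dt\ge\epsilon\Big)\le C\epsilon^q, \tag{17}
$$

where $C$ depends only on $q$, the dimension of $w$ and those moments.

**Proposition 2.** *Assumption 3 implies Assumption 1.*

*Proof.* All probabilities in this proof refer to the law under which $y$ is a Wiener process. Solutions of linear equations such as (16) are smooth in $\theta$, and the suprema over $\Theta$ of their derivatives have all moments [23, Section 4.6]. Only the lower bound in (2) remains to be shown.

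*Step 1: Reduction to a scalar process.* Put $J_\nu=\sqrt{1-\eta_\nu}L_\nu$, and let $\beta$ be a Wiener process independent of $y$. Define $M_t$ and $N_t$, with $M_0=N_0=I$, by

$$
dM=GM\,dt+\sum_\nu D_\nu M\,dy_\nu,\qquad dN=GN\,dt+\sum_\nu(D_\nu N\,dy_\nu+J_\nu N\,d\beta_\nu).
$$

Itô's formula gives $\Phi_t(\rho)=\mathbb E[N_t\rho N_t^\dagger\mid y]$. The inverse $M_t^{-1}$ also solves a linear equation.

For unit vectors $u,\psi$ and a matrix $A$, let $g_A(t)=u^\dagger M_t^{-1}AN_t\psi$. Then

$$
dg_A=g_{T_0A}\,dt+\sum_\nu\big(g_{T_\nu A}\,dy_\nu+g_{T'_\nu A}\,d\beta_\nu\big), \tag{18}
$$

where

$$
T_0A=[A,G]-\sum_\nu D_\nu[A,D_\nu],\qquad T_\nu A=[A,D_\nu],\qquad T_\nu'A=AJ_\nu .
$$

Since $T_0I=T_\nu I=0$, the process $g_I$ is a martingale conditionally on $y$. Hence

$$
Q(u,\psi,\theta)\triangleq u^\dagger M_1^{-1}\Phi_1(\psi\psi^\dagger)(M_1^{-1})^\dagger u=\mathbb E\big[|g_I(1)|^2\,\big|\,y\big]\ge\mathbb E\Big[\int_0^1|g_I|^2dt\,\Big|\,y\Big]. \tag{19}
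$$

*Step 2: A rank condition.* Let $\mathcal W$ be the smallest complex space of matrices that contains $I$ and is invariant under $T_0$, $T_\nu$ and $T_\nu'$. We claim that $\mathcal W\psi=\mathbb C^n$ for all $\psi\ne0$. (See [24] for related characterizations of irreducibility.)

Because $\eta_\nu<1$, the space $\mathcal W$ is stable under right multiplication by $L_\nu$, and hence by $D_\nu$. Using $T_\nu$, it is also stable under left multiplication by $D_\nu$. Using $T_0$, it is then stable under $[\,\cdot\,,G]$.

Consider the unital algebra $\mathcal A=\{A:\mathcal WA\subset\mathcal W\}$, which is contained in $\mathcal W$ and contains every $L_\nu$. The identity $B[A,G]=[BA,G]-[B,G]A$ shows that $\mathcal A$ is stable under $[\,\cdot\,,G]$. It therefore contains every $e^{-sG}L_\nu e^{sG}$.

The Dyson series of $e^{t\mathcal L_\theta}$ has Kraus operators equal to $e^{tG}$ times products of these matrices. So $e^{t\mathcal L_\theta}(\psi\psi^\dagger)$ is supported on $e^{tG}\mathcal A\psi$. By Assumption 3 it is positive definite for large $t$, which proves the claim.

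*Step 3: Small values are unlikely.* The space $\mathcal W$ is spanned by the finitely many matrices obtained by applying fewer than $n^2$ of the maps $T_0,T_\nu,T'_\nu$ to $I$. By Step 2 and compactness, there is $c_0>0$ such that, for every $(u,\psi,\theta)$, one of these matrices $A$ has $|g_A(0)|=|u^\dagger A\psi|\ge c_0$.

For this $A$ and small $\epsilon$, the event $\int_0^1|g_A|^2dt<\epsilon$ forces $g_A$ to move by $c_0/2$ before time $4\epsilon/c_0^2$. The Burkholder–Davis–Gundy (BDG) inequality then gives

$$
\mathbb P\Big(\int_0^1|g_A|^2dt<\epsilon\Big)\le C_q\,\epsilon^q\qquad\text{for every }q. \tag{20}
$$

Now apply (17) to the real and imaginary parts of (18). It shows that if (20) holds for any one of $T_0A$, $T_\nu A$ or $T'_\nu A$, then it holds for $A$. After fewer than $n^2$ such steps, (20) holds for $A=I$, uniformly in $(u,\psi,\theta)$. By (19) and Jensen's inequality, $\sup_{u,\psi,\theta}\mathbb E\,Q^{-q}<\infty$ for every $q$.

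*Step 4: Uniformity.* The function $Q$ has a Lipschitz constant $\Lambda$ with all moments, on a compact set of dimension at most $d=4n+p$. Using an $\epsilon^2$-net, we get

$$
\mathbb P(\min Q<\epsilon)\le\mathbb P(\Lambda>1/\epsilon)+C\epsilon^{-2d}\sup_{u,\psi,\theta}\mathbb P(Q<2\epsilon).
$$

Thus $1/\min Q$ has all moments. Finally, for all $\rho\in\mathbb S$ and $\theta\in\Theta$,

$$
\Phi_1(\rho)\ge(\min Q)\,M_1M_1^\dagger\ge(\min Q)\,\big(\sup_\theta|M_1^{-1}|\big)^{-2}I .
$$

This is the lower bound in (2). ∎

### B. Online Gradient Ascent

Let $\mathcal V_0=\mathcal L_\theta(\rho)-\sum_\nu c_\nu\mathcal V_\nu$. For a function $g(\rho,\theta)$, write $g'=\partial_\rho g\,\xi+\partial_\theta g$. On $[k,k+1)$, with all coefficients evaluated at $(\tilde\rho_t,\xi_t,\tilde\theta_t)$, the algorithm is

$$
\begin{aligned}
d\tilde\rho_t&=\mathcal V_0\,dt+\sum_\nu\mathcal V_\nu\,dy_\nu,\\
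d\xi_t&=\mathcal V_0'\,dt+\sum_\nu\mathcal V_\nu'\,dy_\nu,\\
d\tilde\theta_t&=\gamma_k\chi_t\sum_\nu c_\nu'\,(dy_\nu-c_\nu\,dt).
\end{aligned} \tag{21}
$$

It contains two safeguards. The factor $\chi_t=1/\max(1,\sqrt{\gamma_k}|\xi_t|)$ clips the learning rate, and the projection $\Pi_k$ is applied to $\tilde\theta$ at each integer time $k$. Without them, and for one channel with $\theta$ entering only through $H$, system (21) is equation (23) of [1].

The coefficients are locally Lipschitz and grow linearly in $\xi$. The filter stays in $\mathbb S$, being the normalized solution of (16) with adapted coefficients. So (21) has a unique global solution.

**Proposition 3.** *Under Assumption 3, algorithm (21), sampled at integer times, is admissible. Moreover, $\|\sup_{k\le t\le k+1}|\xi_t|\|_q\le C$.*

*Proof.* Fix an integer $m$. On $[k,k+m]$, let $(\rho^\circ,\xi^\circ)$ solve the first two equations of (21) from $x_k$, with the parameter frozen at $\tilde\theta_k$. At integer times this solution equals $X_{k,\cdot}(x_k,\tilde\theta_k)$. Let $\Xi$ be the supremum of $|\tilde\theta_t-\tilde\theta_k|$ over $[k,k+m)$, and let $\|\cdot\|_{q,k}$ be the $L^q$ norm conditional on $\mathcal F_k$.

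The record has bounded drift. The coefficients of the filter are Lipschitz in $(\rho,\theta)$, and those of the sensitivity are affine in $\xi$ with bounded Lipschitz coefficients. The BDG and Gronwall inequalities give, in turn,

$$
\begin{aligned}
\|\sup|\xi|\|_{q,k}+\|\sup|\xi^\circ|\|_{q,k}&\le C_m(1+|\xi_k|),\\
\|\sup|\tilde\rho-\rho^\circ|\|_{q,k}&\le C_m\|\Xi\|_{q,k},\\
\|\sup|\xi-\xi^\circ|\|_{q,k}&\le C_m(1+|\xi_k|)\|\Xi\|_{2q,k}.
\end{aligned} \tag{22}
$$

Because of the clipping, the coefficients in the equation for $\tilde\theta$ are at most $C\sqrt{\gamma_0}$. Each projection moves $\tilde\theta$ by at most $v$ plus its displacement over the preceding unit interval. Hence $\|\Xi\|_{2q,k}\le C_m\sqrt{\gamma_0}$.

Lemma 1 gives $\|\xi^\circ_{k+m}\|_{q,k}\le Cr^m|\xi_k|+C$. Together with (22), this yields

$$
\|\xi_{k+m}\|_q\le\big(Cr^m+C_m\sqrt{\gamma_0}\big)\|\xi_k\|_q+C_m .
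$$

Choose first $m$ and then $\gamma_0$ so that the factor in parentheses is at most $\frac12$. With the first line of (22), this proves the moment bounds on $\xi$.

Now take $m=1$. Since $\chi_t\le1$, we have the sharper bound $\|\Xi\|_{q,k}\le C\gamma_k(1+|\xi_k|)$. Then (22) gives the bound on $x_{k+1}$ in (10).

Finally, (9b) holds with

$$
s_k=\int_k^{k+1}\chi_t\sum_\nu c'_\nu\,(dy_\nu-c_\nu\,dt).
$$

Differentiating $\varphi_{k,k}=\sum_\nu\int_k^{k+1}(c_\nu\,dy_\nu-\frac12c_\nu^2\,dt)$ shows that $S_{k,k}(x_k,\tilde\theta_k)$ is the same integral along the frozen solution, with $\chi_t$ replaced by 1. Since $1-\chi_t\le\gamma_k|\xi_t|^2$, the BDG inequality and (22) bound the difference by $C\gamma_k$ in $L^q$. ∎

**Theorem 5.** *Under Assumption 3, for fixed $\theta$ and $\theta^*$, the diffusion $(\rho_t,\tilde\rho_t,\xi_t)$ has a unique invariant probability measure, with finite moments of all orders. Theorems 2–4 hold for algorithm (21) at integer times. Under the hypotheses of Theorem 3(ii), neither safeguard acts on $[0,N]$, except with probability at most $C\sum_{k<N}\gamma_k^q$.*

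*Proof.* Proposition 2 and Theorem 1 give a unique invariant measure for the sampled chain. Its image under the transition semigroup is again invariant for the sampled chain, so it is invariant for the diffusion, and uniquely so. Proposition 3 gives the second statement. It also bounds the probability of clipping on $[k,k+1]$ by $C\gamma_k^q$, through Markov's inequality. Theorem 3(ii) bounds the probability of a projection. ∎

Theorem 5 also covers the algorithm of [1] without safeguards. Suppose that $F(\theta_k^*)\ge2\lambda I$ and that the true parameters stay away from the boundary of $\Theta$. For the analysis only, take $B_k$ to be a small ball of radius $\delta$ centered at $\theta_k^*$, and start within $\delta/2$ of the truth. The two algorithms then agree until a safeguard acts.

With a decreasing rate, they agree forever with probability tending to one as $k_0\to\infty$. With a constant rate and $v\le\lambda\delta\gamma/4$, they agree with probability tending to one as $\gamma\to0$, over any horizon polynomial in $1/\gamma$.

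## IV. Two-Level Example

We verify the model assumptions for the system simulated in [1], namely

$$
H=\frac\Delta2\sigma_z+\frac\Omega2\sigma_x,\qquad L=\sqrt\kappa\,\sigma_z,\qquad\theta=(\Omega,\Delta,\sqrt\eta,\sqrt\kappa).
$$

Let $\Theta$ be any compact box on which $\Omega,\Delta,\kappa>0$ and $0<\eta<1$. The mean Bloch vector obeys

$$
\dot z_1=-\Delta z_2-2\kappa z_1,\qquad\dot z_2=\Delta z_1-\Omega z_3-2\kappa z_2,\qquad\dot z_3=\Omega z_2. \tag{23}
$$

The characteristic polynomial is $s^3+4\kappa s^2+(4\kappa^2+\Delta^2+\Omega^2)s+2\kappa\Omega^2$, which is stable by the Routh–Hurwitz criterion. So every state relaxes to $I/2$, and Assumption 3 holds.

Put $\mathcal C(\rho)=\sqrt{\eta\kappa}(\sigma_z\rho+\rho\sigma_z)$. For $t>0$, the stationary autocorrelation of the measured current is [2], [3]

$$
R(t)=\operatorname{Tr}\big(\mathcal C\,e^{t\mathcal L_\theta}\,\mathcal C(I/2)\big)=4\eta\kappa\,z_3(t),
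$$

where $z$ solves (23) from $(0,0,1)$. The right derivatives $R_j=R^{(j)}(0)$ are

$$
R_0=4\eta\kappa,\qquad R_2=-\Omega^2R_0,\qquad R_3=2\kappa\Omega^2R_0,\qquad R_4=\Omega^2(\Omega^2+\Delta^2-4\kappa^2)R_0 .
$$

These relations have the smooth inverse

$$
\Omega^2=-\frac{R_2}{R_0},\qquad\kappa=-\frac{R_3}{2R_2},\qquad\eta=\frac{R_0}{4\kappa},\qquad\Delta^2=4\kappa^2-\Omega^2-\frac{R_4}{R_2}. \tag{24}
$$

Hence $\theta\mapsto\mathbb P_\theta$ is injective.

Suppose that $u^\top Fu=0$. Apply Lemma 3(ii) to products of increments of $y$ over disjoint intervals, whose means are double integrals of $R$. This gives $\partial_uR\equiv0$, and (24) then gives $u=0$. So $F>0$ throughout the interior of $\Theta$.

All four parameters can therefore be estimated simultaneously and efficiently from a single trajectory. This holds locally for the averaged gradient ascent, and globally for the scheme of Theorem 4. The region covered includes the values $(\Omega,\Delta,\eta,\kappa)=(1,0.2,0.7,0.1)$ used in [1].

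For a small constant rate, each coordinate of $\tilde\theta$ has a long-run root-mean-square error of $\sqrt{\gamma/2}$ to leading order. At the rate $\gamma=10^{-4}$ of [1], this leading term is about $0.007$. We have not checked that this particular rate lies below our threshold.

## V. Discussion and Future Work

We have shown that inefficient detection and relaxation to a full-rank state suffice for ergodicity of the filter sensitivity. Together with nonsingular Fisher information, they yield convergence, efficiency and rate-optimal tracking for online ML estimation.

The restriction to $\eta<1$ reflects a real change in behavior. For a perfectly monitored qubit, the filter maps a pure state $\psi$ to $M_t\psi/|M_t\psi|$, with local stretching factor $|\det M_t|/|M_t\psi|^2$. For a uniformly distributed unit vector $\psi$, a direct integration gives

$$
\int|M_t\psi|^{-6}\,d\psi=\frac{\operatorname{Tr}(M_t^\dagger M_t)}{2|\det M_t|^4}.
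$$

The physical law of the record has density $|M_t\psi|^2$ with respect to Wiener measure. The fourth moment of the stretching factor, averaged over $\psi$, therefore equals $\frac12\mathbb E_\mu\operatorname{Tr}(M_t^\dagger M_t)=1$ for all $t$. Thus Lemma 1 fails at $q=4$ for every such qubit, whether or not it purifies.

One can still apply our results at $\eta=1$ by replacing the record with $\sqrt{1-\epsilon}\,y+\sqrt\epsilon\,\beta$, where $\beta$ is an independent Wiener process. This is a record of the same system with efficiency $1-\epsilon$. The estimator is then efficient for the degraded record. Convergence on the original record at $\eta=1$ remains open.

Our threshold on the learning rate is not explicit, and the search in Theorem 4 may take a long time when $p$ is large. Quantitative versions of both would be useful in practice. We have also worked with the exact propagator, so the bias caused by a first-order Kraus discretization is not covered. Other natural extensions are photon counting, stationary states without full rank, and bosonic modes.
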